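# Boundaries of the Chiral Superfluid on the Haldane Honeycomb Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Repulsive bosons on the Haldane honeycomb lattice form a uniform superfluid (*SF*), a chiral superfluid (*CSF*) or a plaquette Mott insulator (*PMI*). Earlier work placed the *SF*–*CSF* boundary on the line $t_1=\sqrt3\,t_2$ and located the Mott boundary by the closing of the one-particle gap. We prove that both prescriptions fail for arbitrarily large lattices, with no cutoff on the site occupation. At weak coupling and any filling $n$, including $n=1$, we obtain the ground-state energy up to $O(U^2)$. The loop currents reverse at $t_1=\sqrt3\,t_2-nU^2\ln(t_2/U)/(240\pi t_2)+O(U^2)$. At strong coupling, two holes or two particles in opposite valleys bind for every $0<t_1<\sqrt3\,t_2$, and we find the exponent of the binding energy. Combined with the known equation of state of dilute mixtures, this predicts that doping drives a first-order *PMI*–*CSF* transition.

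## I. Introduction

A gauge field can give a Bloch band several degenerate minima, and interactions then decide which of them bosons occupy. The Haldane model [1], now realized with ultracold atoms [2], is a simple setting for this competition. Its lower band has a minimum at the zone center for large nearest-neighbor hopping $t_1$, and at the two zone corners for large next-nearest-neighbor hopping $t_2$.

Vasić, Petrescu, Le Hur and Hofstetter [3] obtained the phase diagram at unit filling from Gutzwiller theory, dynamical mean-field theory and diagonalization of 18 sites. They identified the *SF*, *CSF* and *PMI* phases and reported $t_1=\sqrt3\,t_2$ as the exact boundary between the superfluids. Their analytical Mott boundary is the point where a pole of the one-particle Green's function goes soft. Simulations of an effective phase model at fixed density found continuous Mott transitions [4]. Later studies addressed the topology of the Bogoliubov bands [5], anisotropic hopping [6] and narrow bands [7]. Fluctuations are known to select among degenerate minima in a related honeycomb model [8]. Rigorous low-density energy asymptotics exist for three-dimensional Bravais lattices with positive hopping [9].

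Pairing from repulsion has also been studied. It occurs for fermions on the triangular lattice, where magnons provide the attraction [10]. Repulsive two-component bosons can form droplets near a Mott lobe [11]. The model considered here has one component and no spin.

We prove two results that correct the phase diagram of Ref. [3].

1. The *SF*–*CSF* boundary is displaced by a term of order $U^2\ln(1/U)$, whose coefficient we compute. The line $t_1=\sqrt3\,t_2$ lies on the *SF* side.
2. At large $U$, the *PMI* on the chiral side gives way to doping before its one-particle gap closes. Carriers in opposite valleys avoid each other's hard core exactly, so virtual hopping binds them.

We know of no earlier derivation of either result. The prediction of a first-order transition in Sec. IV E uses dilute-gas theory and is not claimed as a theorem.

Section II introduces the model and decomposes it into hexagons. Section III treats the ground state at weak coupling, and Sec. IV the charged excitations of the Mott phase. Section V concludes. Two estimates are proved in the Appendix.

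## II. Model

We take a torus of $N_c=L^2$ unit cells, with $L$ a multiple of 3. The next-nearest-neighbor distance is the unit of length. The Hamiltonian is

$$
H=T+\frac U2\sum_x\hat n_x(\hat n_x-1),\qquad T=\sum_{x,y}h_{xy}b_x^\dagger b_y . \tag{1}
$$

Number the sites of each hexagon $p$ counterclockwise by $j=0,\dots,5$, with even $j$ on sublattice $A$. Then $h=-t_1$ between nearest neighbors and $h_{j+2,j}=h_{j,j+2}^*=-it_2$. We write

$$t=\sqrt3\,t_2,\qquad \delta=t_1-t .$$

Constants $C,c>0$ never depend on $U$ or $L$. Inside proofs we set $t_2=1$.

Let $\theta_\ell=\pi\ell/3$, and let $\hat n_{p\ell}$ count bosons in the hexagon mode $e^{i\theta_\ell j}/\sqrt6$. Every site belongs to three hexagons, so $\sum_{p,\ell}\hat n_{p\ell}=3\hat N$. Also,

$$T=-\sum_{p,\ell}(t_1\cos\theta_\ell+2t_2\sin2\theta_\ell)\,\hat n_{p\ell}.$$

The sum $\sum_{p,\ell}\sin\theta_\ell\,\hat n_{p\ell}$ vanishes, because adjacent hexagons traverse their common bond in opposite directions. Adding $t_1/\sqrt3$ times this sum gives

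$$
T+3t\hat N=\sum_p\Big[t(3\hat n_{p2}+2\hat n_{p3}+\hat n_{p5})+\delta(-\hat n_{p0}+\hat n_{p2}+\hat n_{p3}-\hat n_{p5})\Big]. \tag{2}
$$

We abbreviate this as $h+3t=h_0+\delta v$, with $h_0\ge0$.

With $\zeta=e^{2\pi i/3}$, expand a function on one hexagon as

$$
\psi(2m)=\sum_{r=0}^2\alpha_r\zeta^{rm},\qquad \psi(2m+1)=\sum_{r=0}^2\beta_r\zeta^{rm}. \tag{3}
$$

Then $h_0\psi=0$ means that $\alpha_2=\beta_2=0$ and $\alpha_0=\beta_0$ on every hexagon. For a Bloch wave with weight on $A$, the condition $\alpha_2=0$ makes three unit complex numbers add to zero, which allows only two momenta. The same holds on $B$.

There are therefore exactly three zero modes:

- the constant function, at $\mathbf\Gamma$;
- a plane wave $\chi_A$ of unit modulus on $A$ that vanishes on $B$, at $\mathbf K_A$;
- its inversion image $\chi_B$, at $\mathbf K_B=-\mathbf K_A$.

For $0<t_1<t$, Eq. (2) leaves only $\chi_A$ and $\chi_B$ as minima.

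The two bands are $\pm[t_1^2(3+2\sum_i\cos\mathbf k\cdot\mathbf b_i)+4t_2^2(\sum_i\sin\mathbf k\cdot\mathbf b_i)^2]^{1/2}$, where $\mathbf b_i$ are three next-nearest-neighbor vectors with zero sum. The bands are separated for $t_1,t_2>0$. At distance $q$ from a valley, the lower band rises as $Dq^2$, with

$$
D_\Gamma=\frac{t_1}{4},\qquad D_K=\frac{18t_2^2-t_1^2}{8\sqrt3\,t_2}. \tag{4}
$$

At $\delta=0$ these equal $t/4$ and $5t/8$.

## III. Study of the ground state

### A. Weakly interacting bosons

Let $e$ be the ground-state energy per site at filling $n$, in the limit $L\to\infty$. Let $J=t_2\langle b_x^\dagger b_y+b_y^\dagger b_x\rangle$, averaged over next-nearest-neighbor bonds, be the loop current. Its mean-field value is $2nt_2$ in the *SF* and $-nt_2$ in the *CSF* [3]. Define $\Lambda=\ln(t_2/U)$ and

$$
\begin{aligned}
e_{SF}&=-3t_1n+\frac{Un^2}{2}-\frac{n^2U^2\Lambda}{16\pi t_2},\\
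e_{CSF}&=-3\sqrt3\,t_2n+\frac{Un^2}{2}-\frac{n^2U^2\Lambda}{20\pi t_2}.
\end{aligned} \tag{5}
$$

These two branches cross at

$$
\delta_c=-\frac{nU^2\Lambda}{240\pi t_2}. \tag{6}
$$

**Theorem 1.** *Fix $n>0$. For sufficiently small $U/t_2$ and $|\delta|\le t_2(U/t_2)^{3/2}$,*

$$
|e-\min(e_{SF},e_{CSF})|\le CU^2/t_2 . \tag{7}
$$

*Along any sequence of ground states with $L\to\infty$, every limit point of the current satisfies*

$$
J=\begin{cases}2nt_2,&\delta>\delta_c\\ -nt_2,&\delta<\delta_c\end{cases}\quad+\;O\!\Big(U+\frac{U^2}{|\delta-\delta_c|}\Big). \tag{8}
$$

The current thus reverses within a window of width $O(U^2)$, which is narrower than its distance from the line $\delta=0$. On that line, $J=2nt_2[1+O(1/\Lambda)]$.

The logarithm is the familiar one of the two-dimensional Bose gas [12]. What has to be shown is that no state, including any mixture of the three valleys, does better than the two branches.

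Let $u_k$ and $e_k$ be the eigenfunctions and eigenvalues of $h_0$, with $k$ including the band index. A mode is *high* if $e_k>\kappa U$ and *low* otherwise. The constant $\kappa\ge1$ is fixed in Sec. III C. For $0\le c_0\le\kappa/2$, define the pair kernel

$$
\mathcal K(x,y)=\sum_{k,l\ \rm high}\frac{u_k(x)u_l(x)\bar u_k(y)\bar u_l(y)}{e_k+e_l-2c_0U}. \tag{9}
$$

For a function $z$ on a hexagon, with coefficients as in Eq. (3), put

$$
\mathcal Q(z)=\frac1{\pi t_2}\Big[\frac{|\alpha_0+\beta_0|^2}{16}+\frac{|\alpha_2|^2+|\beta_2|^2}{10}+\frac{|\alpha_1|^2+|\beta_1|^2}{7}\Big]. \tag{10}
$$

Appendix 1 shows that, for large $L$ and every $z$,

$$
\langle z,\mathcal Kz\rangle\le\Lambda\sum_p\mathcal Q(z|_p)+C\|z\|^2 . \tag{11}
$$

Equality holds up to $O(\|z\|^2)$ when $z$ contains only the momenta $\mathbf\Gamma,\mathbf K_A,\mathbf K_B$. For $z=\varphi^2$ with $|\varphi|^2=n$, one has $\mathcal Q=n^2/(4\pi t_2)$ in the *SF* and $\mathcal Q=n^2/(5\pi t_2)$ in the *CSF*.

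### B. Trial states

Take $\varphi=\sqrt{n_0}$ or $\varphi=\sqrt{n_0}(\chi_A+\chi_B)$, and set $z=\varphi^2$. Let $a_k$ annihilate the high modes, and define

$$
B_{kl}=U\sum_xz_x\bar u_k(x)\bar u_l(x),\qquad M_{kl}=\frac{B_{kl}}{e_k+e_l}. \tag{12}
$$

The matrix $M$ is symmetric. Its Takagi factorization gives a squeezed vacuum with $\langle a_ka_l\rangle=-M_{kl}$. The one-body matrix $\gamma$ of this state obeys $\gamma(1+\gamma)=MM^\dagger$, so $\gamma\le MM^\dagger$. We displace the state by $\varphi$ and write $b_x=\varphi_x+\xi_x$.

Since $\|B\|\le Un_0$,

$$\operatorname{Tr}\gamma\le CU^2\sum_{k\ \rm high}e_k^{-2}\le CUN_c.$$

The depletion $\nu_x=\langle\xi_x^\dagger\xi_x\rangle$ is periodic with a six-site cell, so $\nu_x\le CU$. By continuity we can choose $n_0=n-O(U)$ to make the mean filling exactly $n$. This suffices for an upper bound, by convexity of $e$ and the equivalence of ensembles [13].

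With $c_0=0$ in Eq. (9), the kinetic energy of the high modes satisfies

$$\operatorname{Tr}h_0\gamma\le\sum_{k,l}e_k|M_{kl}|^2=\tfrac12U^2\langle z,\mathcal Kz\rangle .$$

The anomalous average is $m_x=\langle\xi_x^2\rangle=-U(\mathcal Kz)_x$, so $\|m\|^2\le CU^2\Lambda^2N_c$. Wick's theorem gives

$$\langle b_x^{\dagger2}b_x^2\rangle=|z_x+m_x|^2+4n_0\nu_x+2\nu_x^2 .$$

Adding the terms,

$$
\langle H\rangle\le2N_c\Big(-3tn+\frac{Un^2}2\Big)+\delta\langle\varphi,v\varphi\rangle-\frac{U^2}2\langle z,\mathcal Kz\rangle+CU^2N_c .
$$

The equality case of Eq. (11) yields the upper bound in Eq. (7).

### C. Lower bound

Consider on Fock space

$$
H'=b^\dagger(h_0+\delta v)b+\frac U2\sum_x\big(b_x^{\dagger2}b_x^2-2nb_x^\dagger b_x+n^2\big). \tag{13}
$$

At filling $n$ it equals $H+2N_c(3tn-Un^2/2)$.

*Low modes.* We replace the low modes by numbers using coherent states, following Lieb, Seiringer and Yngvason [14]. The operator $H'$ is an integral of coherent-state projectors times its antinormal symbol. It is therefore bounded below by the infimum of that symbol.

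Write $\tilde b_x=\varphi_x+\xi_x$, where $\varphi$ is now an arbitrary classical field in the low modes and $\xi$ is the high-mode part of $b$. There are $O(UN_c)$ low modes, so their projector $\Pi_{\rm low}$ has diagonal entries $\nu=O(U)$. The symbol replaces

$$b^{\dagger2}b^2\ \to\ \tilde b^{\dagger2}\tilde b^2-4\nu\,\tilde b^\dagger\tilde b+2\nu^2,\qquad b^\dagger Ab\ \to\ \tilde b^\dagger A\tilde b-\operatorname{Tr}\Pi_{\rm low}A .$$

We may thus substitute $b\to\tilde b$ in Eq. (13) at a cost of $CU^2(N_c+\|\varphi\|^2+\hat N_\xi)$, where $\hat N_\xi=\sum_x\xi_x^\dagger\xi_x$. For small $U$, the last term is at most $U\hat N_\xi$.

The operator $h_0$ does not couple low and high modes. For the detuning, Cauchy–Schwarz and $\delta^2\le U^3$ give

$$\delta\,\tilde b^\dagger v\tilde b\ge\delta\langle\varphi,v\varphi\rangle-2U\hat N_\xi-CU^2\|\varphi\|^2 .$$

*Interaction.* On each site define

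$$
z=\varphi^2\min(1,2n/|\varphi|^2),\qquad w=|z|-n,\qquad W(\varphi)=w\,(|\varphi|^2-n).
$$

Then $|z|\le2n$, $w^2\le W$ and $w^2|\varphi|^2\le2nW$. Positivity of $(\tilde b^2-z)^\dagger(\tilde b^2-z)$ gives

$$
\begin{aligned}
\tilde b^{\dagger2}\tilde b^2-2n\tilde b^\dagger\tilde b+n^2&\ge2W-w^2+2w(\bar\varphi\xi+\varphi\xi^\dagger)+(z\xi^{\dagger2}+\bar z\xi^2)-2n\xi^\dagger\xi\\
&\ge\tfrac12W+(z\xi^{\dagger2}+\bar z\xi^2)-18n\,\xi^\dagger\xi .
\end{aligned} \tag{14}
$$

The second line uses $2w(\bar\varphi\xi+\varphi\xi^\dagger)\ge-w^2|\varphi|^2/(4n)-16n\,\xi^\dagger\xi$.

*High modes.* The losses proportional to $\hat N_\xi$ total at most $(9n+3)U\hat N_\xi$. Choose $c_0=9n+3+8\pi n^2$ and $\kappa=2c_0$, and put $\varepsilon_k=e_k-c_0U\ge\kappa U/2$. Define $B$ as in Eq. (12), and let $M_{kl}=B_{kl}/(\varepsilon_k+\varepsilon_l)$. Expanding

$$\sum_k\varepsilon_k\Big(a_k+\sum_lM_{kl}a_l^\dagger\Big)^\dagger\Big(a_k+\sum_lM_{kl}a_l^\dagger\Big)\ge0$$

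gives

$$
\sum_k\varepsilon_ka_k^\dagger a_k+\frac U2\sum_x(z_x\xi_x^{\dagger2}+{\rm H.c.})\ge-\frac{U^2}2\langle z,\mathcal Kz\rangle-\|\varepsilon^{1/2}M\|^2\hat N_\xi . \tag{15}
$$

We have $M=\int_0^\infty e^{-s\varepsilon}Be^{-s\varepsilon}ds$, with $\|\varepsilon^{1/2}e^{-s\varepsilon}\|\le s^{-1/2}$ and $\|B\|\le2nU$. Hence $\|\varepsilon^{1/2}M\|^2\le8\pi n^2U$, and the choice of $c_0$ absorbs every $\hat N_\xi$ term.

*One hexagon.* By Eqs. (2), (11), (14) and (15),

$$H'\ge\inf_\varphi\sum_p\big[f_0(\varphi|_p)+f_1(\varphi|_p)\big].$$

In terms of the mode amplitudes $\psi_\ell$ of $\psi\in\mathbb C^6$,

$$
\begin{aligned}
f_0&=t(3|\psi_2|^2+2|\psi_3|^2+|\psi_5|^2)+\frac U{12}\sum_jW(\psi(j)),\\
f_1&=\delta(-|\psi_0|^2+|\psi_2|^2+|\psi_3|^2-|\psi_5|^2)-\tfrac12U^2\Lambda\,\mathcal Q(z)-CU^2(1+\|\psi\|^2).
\end{aligned}
$$

The first term of $f_0$ vanishes when $\alpha_2=\beta_2=0$ and $\alpha_0=\beta_0$. On this subspace,

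$$
\sum_j(|\psi(j)|^2-n)^2=3(|\alpha_0|^2+|\alpha_1|^2-n)^2+6|\alpha_0\alpha_1|^2+(\alpha_1\to\beta_1).
$$

The zero set $\mathcal M$ of $f_0$ therefore has two components:

- the *SF* circle, $|\alpha_0|^2=n$ and $\alpha_1=\beta_1=0$;
- the *CSF* torus, $\alpha_0=0$ and $|\alpha_1|^2=|\beta_1|^2=n$.

The same formula shows that the Hessian of $f_0$ is positive in every direction normal to $\mathcal M$. Moreover, $W$ grows quadratically at infinity. Since $t\ge U$, compactness gives $f_0\ge cUd^2$, where $d=\operatorname{dist}(\psi,\mathcal M)$.

The map $\psi\mapsto z$ is bounded and Lipschitz. So $f_1$ differs from its value at the nearest point of $\mathcal M$ by at most $CU^{3/2}(d+d^2)$. Minimizing over $d$ costs $O(U^2)$, and

$$
f_0+f_1\ge\min\Big(-6n\delta-\frac{n^2U^2\Lambda}{8\pi t_2},\ -\frac{n^2U^2\Lambda}{10\pi t_2}\Big)-CU^2 .
$$

There is one hexagon for every two sites, so this is the lower bound in Eq. (7).

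### D. Reversal of the current

The interaction is nonnegative, so Eq. (7) implies $\langle b^\dagger h_0b\rangle\le CUN_c$ in a ground state. By Eq. (2), the modes $\ell=2,3,5$ have mean occupation $O(U)$.

Define $f=\sum_p\langle\hat n_{p0}\rangle/(3N)$, which lies in $[0,1]$. On each hexagon,

$$\sum_j(b_{j+2}^\dagger b_j+{\rm H.c.})=3(\hat n_{p0}+\hat n_{p3})-\sum_\ell\hat n_{p\ell}.$$

It follows that

$$
J=nt_2(3f-1)+O(U),\qquad \frac{\langle b^\dagger vb\rangle}{2N_c}=-3nf+O(U).
$$

Using the ground state at $\delta$ as a trial state at $\delta_c$ gives

$$e(\delta_c)-e(\delta)\le(\delta-\delta_c)[3nf+O(U)].$$

By Eq. (7), the left side is $3n\max(\delta-\delta_c,0)+O(U^2)$. Hence $1-f$ for $\delta>\delta_c$, and $f$ for $\delta<\delta_c$, are at most $C(U+U^2/|\delta-\delta_c|)$. This proves Eq. (8) and completes Theorem 1.

## IV. Excitations of the Mott phase

### A. Bound pairs

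Now let $n\ge1$ be an integer and set $q_x=\hat n_x-n$. Up to a linear function of $\hat N$,

$$H=U\mathcal E+T,\qquad \mathcal E=\tfrac12\sum_xq_x^2 .$$

Let $E_j$ be the lowest energy at total charge $\sum_xq_x=j$. A *carrier* is an extra particle, with $\sigma=+1$ and $s=n+1$, or a hole, with $\sigma=-1$ and $s=n$.

**Theorem 2.** *Fix $n$ and $0<t_1<\sqrt3\,t_2$. For sufficiently large $U$ and all $L\ge L_0(U)$, there is an eigenstate of charge $2\sigma$ and zero momentum with energy $2E_\sigma-E_0-\epsilon_\sigma$, where $\epsilon_\sigma>0$ and*

$$
\Big|\ln\frac{t_2}{\epsilon_\sigma}-\mathcal L_\sigma\Big|\le C,\qquad
\mathcal L_\sigma=\frac{2\pi s}{9(s-\sigma)(3s-\sigma)}\,\frac{U(18t_2^2-t_1^2)}{t_1^2t_2}. \tag{16}
$$

At unit filling, the numerical prefactor in $\mathcal L_\sigma$ is $\pi/36$ for holes and $4\pi/45$ for particles.

The binding energy is smaller than every power of $1/U$, so a truncated strong-coupling series cannot establish it. We use an exact dressing of the type introduced by Kirkwood and Thomas and developed by Datta, Kennedy and Yarotsky [15], and carry it into the two-carrier sector.

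### B. Dressed carriers

Let $\Omega$ be the product state with $n$ bosons on each site. For a configuration $q$, define

$$S_q=\bigotimes_{x\in\operatorname{supp}q}|n+q_x\rangle\langle n|.$$

These operators commute. The product $S_qS_{q'}$ equals $S_{q+q'}$ for disjoint supports and vanishes otherwise. We identify $A=\sum_qA_qS_q$ with the vector $A\Omega$, and write $d_x^\dagger$ for the $S_q$ that creates one carrier at $x$.

Distances are measured on the hopping graph. For a set of sites $I$ and $0\le\tau\le1$, put

$$\|A\|_{I,\tau}=\sum_q|A_q|\,e^{\tau\operatorname{diam}(I\cup\operatorname{supp}q)},\qquad \|A\|_x=\|A\|_{\{x\},1}.$$

Appendix 2 constructs a neutral operator $X=O(1/U)$ such that $e^X\Omega$ is an eigenstate of $H$. Call its energy $E_0$, and put $\tilde T=e^{-X}Te^X$. Then $H-E_0$ is similar to the map

$$
\mathcal DA=U\mathcal EA+FA,\qquad FA=[\tilde T,A]\Omega .
$$

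This map obeys the product rule

$$
\mathcal D(AB)=A\,\mathcal DB+B\,\mathcal DA+R(A,B),\qquad R(A,B)=[[\tilde T,A],B]\Omega . \tag{17}
$$

The same Appendix proves

$$
\|FA\|_{I,\tau}\le C\|\mathcal EA\|_{I,\tau},\qquad \|R(A,B)\|_{\{x,y\},1}\le C\|\mathcal EA\|_x\|\mathcal EB\|_y . \tag{18}
$$

By Gershgorin's theorem, the eigenvalues of $\mathcal D$ lie in the discs of center $U\mathcal E(q)$ and radius $C\mathcal E(q)$. In particular, $E_0$ is the lowest neutral energy. At charge $\sigma$, exactly $2N_c$ levels lie near $U/2$, and all others are higher.

Let $P$ project onto the configurations of least $\mathcal E$ in the sector under consideration. We seek $A_x=d_x^\dagger+Y_x$, with $PY_x=0$, such that

$$
\mathcal DA_x=\frac U2A_x+\sum_y\eta_{yx}A_y . \tag{19}
$$

This requires $\eta_{yx}$ to be the coefficient of $d_y^\dagger$ in $FA_x$, and

$$Y_x=\big[U(\mathcal E-\tfrac12)\big]^{-1}\Big[\sum_y\eta_{yx}Y_y-(1-P)FA_x\Big].$$

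By Eq. (18), this is a contraction on a ball $\max_x\|\mathcal EY_x\|_x\le C/U$. The solution satisfies $\sum_y|\eta_{yx}|e^{|x-y|}\le C$, and $\eta=sh+O(1/U)$ in that norm. For holes, $h$ and $\chi_{A,B}$ are complex conjugated here and below.

The fixed points are unique, so they inherit the symmetries of $H$. These include translations, sixfold rotations, and the antiunitary product $\Theta$ of a reflection with complex conjugation. The spectrum of $\eta$ is real, since $U/2+\eta$ represents $\mathcal D$ on an invariant subspace.

The Bloch matrix of $\eta$ is smooth, uniformly in $L$. Threefold symmetry makes it diagonal at $\mathbf K_{A,B}$ and removes the linear term in the dispersion there. Inversion exchanges the two valleys. The lower band therefore has its minima at $\mathbf K_{A,B}$, with left and right eigenvectors exactly $\chi_{A,B}$, and

$$
\omega(\mathbf K_{A,B}+\mathbf q)=\omega_K+[sD_K+O(1/U)]q^2+O(q^3),\qquad E_\sigma-E_0=\frac U2+\omega_K. \tag{20}
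$$

### C. Attraction between the valleys

Let $\Psi(x,y)$ be symmetric and translation invariant. We use the inner product $(2N_c)^{-1}\sum_{x,y}\bar\Phi\Psi$ and the two norms

$$|\Psi|_*=\sup_{x,y}\frac{|\Psi(x,y)|}{1+|x-y|},\qquad \|Z\|'=N_c^{-1}\|Z\|_{\emptyset,1/2}.$$

Let $\Pi$ set $\Psi(x,x)$ to zero. Functions with $\Pi\Psi=\Psi$ are identified with the two-carrier states, which have $\mathcal E=1$. All other configurations of charge $2\sigma$ have $\mathcal E\ge2$. Define

$$\mathcal A\Psi=\tfrac12\sum_{x,y}\Psi(x,y)A_xA_y,\qquad \eta_2=\eta\otimes1+1\otimes\eta .$$

Nonzero products add the values of $\mathcal E$, so $P\mathcal A\Psi=\Pi\Psi$.

Take $\Pi\Psi=\Psi$, $PZ=0$ and $|w|\le C$. Equations (17) and (19) give

$$
(\mathcal D-U-w)(\mathcal A\Psi+Z)=\mathcal A(\Pi\eta_2-w)\Psi+S+[U(\mathcal E-1)-w]Z,
$$

where

$$S=\tfrac12\sum_{x,y}\Psi(x,y)R(A_x,A_y)+\mathcal A(1-\Pi)\eta_2\Psi+FZ .$$

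Equation (18) implies $\|R(A_x,A_y)\|_{\emptyset,1/2}\le Ce^{-|x-y|/2}$. Consequently,

$$\|S\|'\le C(|\Psi|_*+\|\mathcal EZ\|'),\qquad \|\mathcal APS\|'\le C\|S\|'.$$

The linear equation $Z=-[U(\mathcal E-1)-w]^{-1}(S-\mathcal APS)$ is thus a contraction, and its solution has $\|\mathcal EZ\|'\le C|\Psi|_*/U$. Setting $V\Psi=PS$, we obtain the exact identity

$$
(\mathcal D-U-w)(\mathcal A\Psi+Z)=\mathcal A\,(\Pi\eta_2-w+V)\Psi . \tag{21}
$$

All the contractions are analytic in $1/U$, on a disc independent of $L$. Hence $V$, as a map from $|\cdot|_*$ to $\|\cdot\|'$, has a Taylor expansion with uniform remainders.

Its coefficients can be identified at fixed $L$. The vector $\Phi=e^X(\mathcal A\Psi+Z)$ has $P\Phi=\Psi$. Multiplying Eq. (21) by $e^X$ and projecting with $1-P$ gives

$$(1-P)\Phi=-[U(\mathcal E-1)]^{-1}(1-P)T\Psi+O(U^{-2}).$$

Projecting with $P$ then shows that $E_0+\Pi\eta_2+V$ agrees, through order $1/U$, with ordinary degenerate perturbation theory. The same argument applies to $E_0+\eta$. Thus $V$ vanishes at order $U^0$, and its next term is the two-body part of the second-order Hamiltonian.

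The required second-order amplitudes are of the standard kind [16].

- A bond $\{x,y\}$ holding zero, one or two carriers contributes $-|h_{xy}|^2/U$ times $2s(s-\sigma)$, $(s^2-1)/2$ or $2s(s+\sigma)$, respectively.
- A hop $y\to x\ne y$ through a site $j$ has amplitude $-h_{xj}h_{jy}/U$ times $s(s-\sigma)$ if $j$ holds no carrier, and times $s(s+\sigma)$ if it holds one.

Subtracting the vacuum and one-carrier parts leaves

$$
V=-\frac{3s^2+1}{U}\sum_{\{x,y\}}|h_{xy}|^2\,d_x^\dagger d_x\,d_y^\dagger d_y-\frac{2\sigma s}{U}\sum_j\sum_{x\ne y}h_{xj}h_{jy}\,d_x^\dagger\,d_j^\dagger d_j\,d_y+O(U^{-2}). \tag{22}
$$

At zero total momentum, the only state at the two-carrier threshold is

$$
\Psi_0(x,y)=\chi_A(x)\chi_B(y)+\chi_B(x)\chi_A(y).
$$

It vanishes for $x=y$, so the hard core does not affect it. It also obeys $\sum_yh_{jy}\Psi_0(j,y)=-3t\Psi_0(j,j)=0$.

Each cell has three nearest-neighbor bonds, so the first sum in Eq. (22) has expectation $3t_1^2$ per cell. The second has expectation

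$$\frac1{N_c}\sum_j\Big[\Big|\sum_yh_{jy}\Psi_0(j,y)\Big|^2-\sum_y|h_{jy}\Psi_0(j,y)|^2\Big]=-6t_1^2 .$$

Therefore $\langle\Psi_0,V\Psi_0\rangle=g+O(U^{-2})$, with

$$
g=-3(s-\sigma)(3s-\sigma)\frac{t_1^2}{U}<0 . \tag{23}
$$

At unit filling, $g=-24t_1^2/U$ for holes and $g=-15t_1^2/U$ for particles.

### D. The bound state

We now use the weak-binding argument for two dimensions [17], modified to include the hard core. Put $w=2\omega_K-\epsilon$, with $L^{-2}\le\epsilon\le1$. For a small fixed $q_0$, the free resolvent $G=(\eta_2-w)^{-1}$ splits as

$$
G=\lambda|\Psi_0\rangle\langle\Psi_0|+G',\qquad
\lambda=\frac1{N_c}\sum_{|\mathbf q|<q_0}\frac1{2\omega(\mathbf K_A+\mathbf q)-2\omega_K+\epsilon}.
$$

By Eq. (20),

$$
\lambda=\frac{\sqrt3\,[1+O(1/U)]}{16\pi sD_K}\ln\frac1\epsilon+O(1). \tag{24}
$$

In the relative coordinates $r,r'$, the spectral projector at $\mathbf q$ differs from that at $\mathbf q=0$ by $O\big(q(1+|r|+|r'|)\big)$. Since $q/(q^2+\epsilon)$ is uniformly integrable,

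$$|G'(r,r')|\le C(1+|r|)(1+|r'|).$$

Let $\iota$ embed the two-dimensional space of functions supported on $x=y$. Because $\iota^\dagger\Psi_0=0$, the matrix $G_d=\iota^\dagger G\iota$ has no logarithm.

Its inverse is also uniformly bounded. For $\eta=sh$, the matrix $G_d$ is positive and bounded below, because $\eta_2-w$ is positive and bounded above. For large $U$, the momentum summand in $G_d$ is $O(q^2)/(q^2+\epsilon)$ near the valleys. Outside any neighborhood of them, it converges uniformly to the summand for $\eta=sh$. Hence $G_d$ changes by $o(1)$, uniformly in $\epsilon$ and $L$.

The resolvent with the hard-core constraint is therefore

$$
G-G\iota\,G_d^{-1}\iota^\dagger G=\lambda|\Psi_0\rangle\langle\Psi_0|+G'' .
$$

Here $G''$ obeys the same bound as $G'$, and $\iota^\dagger G''=0$. In particular, $G''V=O(1/U)$ in the norm $|\cdot|_*$.

Set $\Psi=(1+G''V)^{-1}\Psi_0$. Substitution shows that $\Psi$ solves $(\Pi\eta_2-w+V)\Psi=0$ whenever

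$$
1+\lambda\,\langle\Psi_0,V(1+G''V)^{-1}\Psi_0\rangle=0 . \tag{25}
$$

The matrix element in Eq. (25) equals $g+O(U^{-2})$ and is continuous in $\epsilon$. It is real, because $\Theta$ commutes with $V$ and $G''$ and preserves $\Psi_0$ up to a phase.

By Eq. (24), the left side of Eq. (25) changes sign between the two values

$$\ln\frac1\epsilon=\frac{16\pi sD_K}{\sqrt3\,|g|}\pm C=\mathcal L_\sigma\pm C .$$

Both values are allowed once $L\ge L_0(U)$, so there is a root between them. Equation (21) then gives a nonzero eigenvector of energy $E_0+U+2\omega_K-\epsilon=2E_\sigma-E_0-\epsilon$. This proves Theorem 2.

### E. Doping the Mott insulator

With a chemical potential $\mu$, the Mott state is a ground state only if $2\sigma\mu\le E_{2\sigma}-E_0$. By Theorem 2, this requires

$$
\sigma\mu\le E_\sigma-E_0-\epsilon_\sigma/2 . \tag{26}
$$

At large $U$, both edges of every Mott lobe on the chiral side thus lie strictly inside the lines where the *exact* one-particle gap closes. The margin is uniform in system size.

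To find the state that replaces the insulator, we turn to dilute-gas theory. The rest of this subsection is an expansion in $1/\mathcal L_\sigma$ at the usual level of that theory, and is not a proof.

As for magnons in frustrated magnets [18], the two valleys act as two species, here of mass $m=1/(2sD_K)$. Momentum conservation forbids two-body conversion between them. The threshold state $\chi_A\chi_A$ does not avoid the hard core, so the scattering length $a$ within a valley is of order one. Between the valleys, $\epsilon_\sigma\sim1/(ma_{AB}^2)$ gives $\ln(a_{AB}/a)=\mathcal L_\sigma/2+O(1)$.

For a symmetric planar mixture with $\ln(a_{AB}/a)\gg1$ and density $\rho$ per species, Petrov and Astrakharchik [19] derived, and checked by diffusion Monte Carlo, the energy density

$$
\frac{8\pi\rho^2}{m\ln^2(a_{AB}/a)}\Big[\ln\frac\rho{\rho_0}-1\Big],\qquad
\rho_0=\frac{e^{-2\gamma_E-3/2}}{2\pi}\,\frac{\ln(a_{AB}/a)}{a\,a_{AB}},
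$$

where $\gamma_E$ is Euler's constant. The energy per particle is lowest at the nonzero density $\rho_0$. Lattice corrections and three-body terms carry additional powers of $\rho_0$, which is exponentially small here.

The carriers should therefore enter as a self-bound liquid occupying both valleys, that is, as a *CSF* coexisting with the *PMI*. Up to factors of order one, the jump in filling and the inward shift of the lobe edge are

$$
|\Delta n|\sim\mathcal L_\sigma\,e^{-\mathcal L_\sigma/2},\qquad |\Delta\mu|\sim\frac{t_2}{\mathcal L_\sigma}\,e^{-\mathcal L_\sigma/2}. \tag{27}
$$

This shift is consistent with Eq. (26) and much larger than $\epsilon_\sigma$. The liquid thus also pre-empts a dilute condensate of pairs.

## V. Conclusions

We have obtained rigorous corrections to both boundaries of the chiral superfluid. At weak coupling, the heavier mass of the zone-center valley lowers the fluctuation energy of the *SF* and moves the current reversal to Eq. (6). At strong coupling, the sublattice polarization of the corner valleys removes the hard-core repulsion between them, and the remaining attraction binds carriers at every integer filling. Both effects are small in these limits, which is consistent with their not having been resolved numerically.

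Several questions remain open. Theorem 1 identifies the superfluids by their energies and currents. It does not prove long-range order, or a strict discontinuity inside the $O(U^2)$ window. Theorem 2 concerns the edges of the Mott lobes at large $U$. It does not decide the order of the transition at their tips, where Refs. [3,4] report continuous behavior, and it would be useful to know whether the attraction in Eq. (23) persists that far.

## Appendix: Kernel and commutator estimates

### 1. The pair kernel

At total momentum $\mathbf P$, Eq. (9) is a $2\times2$ matrix $\hat{\mathcal K}(\mathbf P)$. It is a Brillouin-zone average of $yy^\dagger$ divided by the pair energy, where $y$ is the componentwise product of two Bloch spinors. We take $L\to\infty$ at fixed $U$.

The integrand is bounded unless both modes are in the lower band, near valleys $\mathbf k_1$ and $\mathbf k_2$. In that region, write the momenta as $\mathbf k_1+\mathbf q$ and $\mathbf k_2+\mathbf p-\mathbf q$. The denominator is at least $c(q^2+p^2+U)$, and it equals

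$$D_1q^2+D_2|\mathbf p-\mathbf q|^2+O(q^3+p^3+U).$$

The vector $y$ differs from its value $y_{12}$ at the valleys by $O(q+p)$. All these remainders contribute $O(1)$. With cell area $\sqrt3/2$, the ordered pair of valleys contributes

$$
\frac{\sqrt3}{8\pi(D_1+D_2)}\,y_{12}y_{12}^\dagger\,\ln\frac1{p^2+U}+O(1).
$$

The spinors at $\mathbf\Gamma,\mathbf K_A,\mathbf K_B$ are $(1,1)/\sqrt2$, $(1,0)$ and $(0,1)$. Using Eq. (4) at $\delta=0$, we find:

| Valleys | $y_{12}$ | $\sqrt3/[8\pi(D_1+D_2)]$ |
|---|---|---|
| $\Gamma\Gamma$ | $(1,1)/2$ | $1/(4\pi t_2)$ |
| $K_AK_A$ | $(1,0)$ | $1/(10\pi t_2)$ |
| $\Gamma K_A$ and $K_A\Gamma$ | $(1,0)/\sqrt2$ each | $1/(7\pi t_2)$ |
| $K_AK_B$ and $K_BK_A$ | $0$ | no logarithm |

The remaining pairs follow by exchanging $A$ and $B$.

Let $\hat{\mathcal Q}(\mathbf P)\ge0$ be the Bloch matrix of $\sum_p\mathcal Q$. The table reproduces Eq. (10). That is, for $\mathbf P_0\in\{\mathbf\Gamma,\mathbf K_A,\mathbf K_B\}$ and small $p$,

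$$\hat{\mathcal K}(\mathbf P_0+\mathbf p)=\hat{\mathcal Q}(\mathbf P_0)\ln\frac1{p^2+U}+O(1).$$

Setting $p=0$ gives the equality case of Eq. (11). For $p\ne0$, we may replace $\hat{\mathcal Q}(\mathbf P_0)$ by $\hat{\mathcal Q}(\mathbf P_0+\mathbf p)$, since $p\ln(1/p)$ is bounded. The logarithm is at most $\Lambda$. Away from the three points, $\hat{\mathcal K}$ is bounded. This proves Eq. (11).

### 2. Dressing of the Mott state

Define $\Gamma_m(A_1,\dots,A_m)=[\cdots[T,A_1],\dots,A_m]\Omega$. Consider one bond $\{x,y\}$ of $T$ and basis elements $A_i=S_{q_i}$. Since the $S_q$ commute, the following facts hold.

1. The bond contributes only if it meets every $\operatorname{supp}q_i$.
2. At most two such factors can stand on either side of the hopping term without giving zero. Hence $\Gamma_m=0$ for $m>4$.
3. The result consists of at most $2^{m+1}$ configurations, supported in $\{x,y\}\cup\bigcup_i\operatorname{supp}q_i$. Each coefficient is at most $C\prod_i(1+|q_{i,x}|+|q_{i,y}|)$.
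4. Summing $1+|q_x|+|q_y|$ over the bonds that meet $\operatorname{supp}q$ gives at most $C\mathcal E(q)$.

We also use that diameters are subadditive for intersecting sets.

Put $|||A|||=\max_x\sum_{q:\,x\in\operatorname{supp}q}|A_q|e^{\operatorname{diam}\operatorname{supp}q}$. Then

$$
|||\Gamma_m(A_1,\dots,A_m)|||\le C\prod_i|||\mathcal EA_i||| . \tag{A1}
$$

To see this, fix a site in the support of an output configuration. It lies either on the bond or in some $\operatorname{supp}q_i$. In the first case only a bounded number of bonds occur, and the sum over each $q_i$ meeting the bond is at most $C|||\mathcal EA_i|||$. In the second case, sum first over the other configurations at fixed bond, then over the bonds meeting $q_i$ using fact 4, and finally over $q_i$.

The vector $e^X\Omega$ is an eigenstate precisely when the nonvacuum part of

$$U\mathcal EX+\sum_{m=0}^4\frac1{m!}\Gamma_m(X,\dots,X)$$

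vanishes. By Eq. (A1), this equation defines a contraction on neutral operators with $|||\mathcal EX|||\le C/U$. At finite $L$ the solution is a finite nilpotent sum, so $e^X$ is invertible in every charge sector.

Finally,

$$FA=\sum_m\frac{\Gamma_{m+1}(X,\dots,X,A)}{m!},\qquad R(A,B)=\sum_m\frac{\Gamma_{m+2}(X,\dots,X,A,B)}{m!}.$$

In each term, sum over the configurations of $X$ at fixed bond, and then over bonds using fact 4. For $R$, the bond meets a configuration from $A$ and one from $B$, so the weight anchored at $\{x,y\}$ is bounded by a constant times the product of the individual weights. This gives Eq. (18).
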